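\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Fol}{\textup{F\o l}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ld}{\operatorname{Ld}}
\newcommand{\Tdeg}{\operatorname{Tdeg}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\bU}{\mathbf{U}}

\title{F{\o}lner subspaces of group algebras without zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov's linear F{\o}lner function $\Fol_{K\Gamma}$ measures the dimension of almost invariant subspaces of a group algebra $K\Gamma$. It is known to be equivalent to the usual F{\o}lner function $\Fol_\Gamma$ when $\Gamma$ is left-orderable, and it can be much smaller when there is torsion. This article shows that, if $\Gamma$ is amenable, $K$ has characteristic $0$ and $K\Gamma$ has no zero divisors, then $\Fol_\Gamma(n)\le 4\,\Fol_{K\Gamma}(12kn)^{1+1/k}$ for every integer $k\ge 1$. This follows from an inequality valid in all finitely generated groups, in which dimension is normalized by von Neumann dimension. In any characteristic, the absence of zero divisors forces $\Fol_{K\Gamma}$ to dominate the growth of $\Gamma$, so that the lower transcendence degree of $K\Gamma$ is the growth degree of $\Gamma$.
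\end{abstract}

\section{Introduction}\label{sintro}

Let $\Gamma$ be an infinite group generated by a finite symmetric set $S$, and let $K$ be a field. The group acts by left translation on its finite subsets, and also on the finite dimensional subspaces of the group algebra $K\Gamma$. The failure of a set $F$ or a subspace $W$ to be invariant is measured by
\[
\partial F=\sum_{a\in S}|aF\smallsetminus F|
\qquad\text{and}\qquad
\partial W=\sum_{a\in S}\dim\big((W+aW)/W\big).
\]
The F{\o}lner function and its linear version, introduced by Gromov \cite{Gro08}, are
\[
\begin{aligned}
\Fol_\Gamma(n)&=\min\{|F| : F\neq\varnothing,\ \partial F\le |F|/n\},\\
\Fol_{K\Gamma}(n)&=\min\{\dim W : W\neq 0,\ \partial W\le (\dim W)/n\}.
\end{aligned}
\]
Write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some constant $C$ and all $n\ge1$, and $f\simeq g$ if $f\preceq g\preceq f$. Up to $\simeq$, neither function depends on $S$. Taking the span of a set shows that $\Fol_{K\Gamma}\le\Fol_\Gamma$.

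The problem, which goes back to \cite{Gro08}, is to find an inequality in the other direction. Bartholdi \cite{Bar08} showed that $\Fol_{K\Gamma}$ is everywhere finite only if $\Gamma$ is amenable. Gromov \cite[\S3]{Gro08} showed that $\Fol_{K\Gamma}\simeq\Fol_\Gamma$ if $\Gamma$ is left-orderable: the leading terms of the elements of $W$ form a set as good as $W$. Some hypothesis is needed, since for the lamplighter group $\Fol_{K\Gamma}$ is linear while $\Fol_\Gamma$ is exponential \cite{Bar08}. That example is built out of zero divisors, which an order excludes. This leaves the following case of the problem.

\begin{ques}\label{question}
Suppose $\Gamma$ is amenable and $K\Gamma$ has no zero divisors. Does $\Fol_{K\Gamma}$ grow as fast as $\Fol_\Gamma$? In particular, does a polynomial bound on $\Fol_{K\Gamma}$ force $\Gamma$ to be virtually nilpotent?
\end{ques}

In characteristic $0$ the answer to the first part is positive, up to an exponent arbitrarily close to $1$.

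\begin{teo}\label{tmain}
Let $K$ have characteristic $0$, let $\Gamma$ be amenable and suppose $K\Gamma$ has no zero divisors. Then, for all $n\ge1$ and all integers $k\ge1$,
\[
\Fol_{K\Gamma}(n)\le\Fol_\Gamma(n)\le 4\,\Fol_{K\Gamma}(12kn)^{1+1/k}.
\]
In particular $\log\Fol_{K\Gamma}\simeq\log\Fol_\Gamma$. If $\Fol_\Gamma^2\preceq\Fol_\Gamma$, then $\Fol_{K\Gamma}\simeq\Fol_\Gamma$.
\end{teo}

The last condition holds whenever $\Fol_\Gamma$ is equivalent to $\exp(n^\alpha(\log n)^\beta)$ with $\alpha>0$, or to an iterated exponential of such a function. The second part of the question has a positive answer over every field. Let $B(r)$ be the ball of radius $r$ in $\Gamma$.

\begin{teo}\label{tgrowth}
Let $K$ be any field, let $\Gamma$ be amenable and suppose $K\Gamma$ has no zero divisors. Then
\[
\Fol_{K\Gamma}(n)\ge\tfrac12|B(n/2)|.
\]
Consequently $\Fol_{K\Gamma}$ is bounded by a polynomial if and only if $\Gamma$ is virtually nilpotent, and in that case $\Fol_{K\Gamma}\simeq\Fol_\Gamma$.
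\end{teo}

The hypothesis on zero divisors holds for every torsion-free elementary amenable group and every field \cite{KLM}. Two things are not proved here: the strict equivalence $\simeq$ for F{\o}lner functions of irregular growth, and theorem \ref{tmain} in positive characteristic.

Section \ref{sprop} introduces the slope of a subspace, lists its properties and deduces the two theorems. Preliminaries are gathered in section \ref{sdef}. Section \ref{ssemi} exploits the absence of zero divisors. Sections \ref{snorm} and \ref{stens}, which hold for any $\Gamma$, turn a subspace into a set of controlled size. Applications to division rings of fractions are given in section \ref{sinv}, and section \ref{sfin} returns to what is left open.

Several ways of passing from a subspace to a set were already available \cite{Ele03a,Bar08,Gro08}. The most recent one, due to Bartholdi \cite{Bar26}, loses nothing in the ratio of boundary to volume. These constructions apply to the lamplighter group, so the size of the set they produce can be far larger than the dimension of the subspace. Lower bounds on $\Fol_{K\Gamma}$ for groups with large orderable subgroups are in \cite[\S6]{Gro08}. D'Adderio \cite{DAd} related linear isoperimetry to Zhang's lower transcendence degree \cite{Zha98}. Answering a question of Zhang, he showed that this degree equals the Gelfand--Kirillov dimension for algebras of ordered semigroups. Corollary \ref{cld} proves this equality for every group algebra $K\Gamma$ without zero divisors.

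\section{Properties}\label{sprop}

For a finite dimensional $U\subset\cc\Gamma$, let $\rk U\in[0,1]$ be the von Neumann dimension of the closed subspace of $\ell^2(\Gamma)$ spanned by the left translates of $U$ (see section \ref{sdef}). The \emph{slope} of a non-zero finite dimensional subspace $W\subset\cc\Gamma$ is
\[
\sigma(W)=\sup_{0\ne U\subset W}\frac{\dim U}{\rk U}.
\]
Note that $\sigma(W)\ge\dim W$. The following properties say that the slope plays the role of the cardinality of a set.

\begin{enumerate}\renewcommand{\labelenumi}{P\arabic{enumi}}
\item (Sets) If $W$ is the span of a finite set $F\subset\Gamma$, then $\sigma(W)=|F|$. In particular, all slopes are finite.
\item (Domains) Suppose $\Gamma$ is amenable, $K\subset\cc$ is a subfield and $K\Gamma$ has no zero divisors. If $W$ is spanned by elements of $K\Gamma$, then $\sigma(W)=\dim W$.
\item (Bounded torsion) If $\Gamma$ is elementary amenable and the orders of its finite subgroups all divide $d$, then $\sigma(W)\le d\dim W$.
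\item (Overlaps) $\sum_{g\in\Gamma}\dim(W\cap gW)\le\sigma(W)\dim W$.
\item (Rounding) For every integer $k\ge1$ there is a non-empty finite $F\subset\Gamma$ with
\[
|F|\le4\,\sigma(W)^{1+1/k}\qquad\text{and}\qquad
\frac{\partial F}{|F|}\le12k\,\frac{\partial W}{\dim W}.
\]
\end{enumerate}

\begin{teo}\label{tprop}
Properties \emph{P1--P5} hold for every $\Gamma$ and every non-zero finite dimensional $W\subset\cc\Gamma$.
\end{teo}

P1 and P3 are proved in section \ref{sdef}, P2 is corollary \ref{cp2} and P4 is corollary \ref{cp4}. The main point is P5, which is proved in section \ref{stens}.

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $W\subset K\Gamma$ realize $\Fol_{K\Gamma}(12kn)$. The coefficients of a basis of $W$ generate a finitely generated field $K_0$, which embeds in $\cc$. Let $W'\subset\cc\Gamma$ be the complex span of this basis. Dimensions are unchanged by field extensions, so $\dim W'=\dim W$ and $\partial W'=\partial W$. As $K_0\Gamma$ has no zero divisors, P2 gives $\sigma(W')=\dim W$. The set provided by P5 then proves the upper bound.

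The case $k=1$ gives the equivalence of the logarithms. If $\Fol_\Gamma(n)^2\le C\,\Fol_\Gamma(Cn)$, it also gives $\Fol_\Gamma(n)^2\le4C\,\Fol_{K\Gamma}(12Cn)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgrowth}]
Corollary \ref{coverlap}, which replaces P2 and P4 over an arbitrary field, states that $\sum_g\dim(W\cap gW)\le(\dim W)^2$. The inequality follows by lemma \ref{lball}. A polynomial bound on $\Fol_{K\Gamma}$ thus implies polynomial growth, so $\Gamma$ is virtually nilpotent \cite{Gro81}.

Conversely, if $\Gamma$ is virtually nilpotent, then $|B(r)|$ is comparable to $r^d$ for some integer $d$ \cite{Bass}. For some $r\in[R,2R]$ one has $|B(r+1)\smallsetminus B(r)|\le C|B(r)|/R$, by the pigeonhole principle. Hence $\Fol_\Gamma\preceq n^d\preceq\Fol_{K\Gamma}\le\Fol_\Gamma$.
\end{proof}

Using P3 instead of P2 gives, for the groups in P3 and any $K$ of characteristic $0$,
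\[
\Fol_\Gamma(n)\le4\big(d\,\Fol_{K\Gamma}(12kn)\big)^{1+1/k}
\qquad\text{and}\qquad
|B(n/2)|\le2d\,\Fol_{K\Gamma}(n).
\]
The table sums up the situation for amenable groups. Its columns are the statements $|B(n)|\preceq\Fol_{K\Gamma}$, $\log\Fol_{K\Gamma}\simeq\log\Fol_\Gamma$ and $\Fol_{K\Gamma}\simeq\Fol_\Gamma$. The first and last rows were known. A star means that the statement is proved when $\Fol_\Gamma^2\preceq\Fol_\Gamma$ or $\Fol_\Gamma\preceq|B(n)|$.

\begin{center}
\begin{tabular}{l|ccc}
 & growth & logarithms & equivalence\\ \hline
left-orderable, any $K$ & T & T & T\\
no zero divisors, characteristic $0$ & T & T & $*$\\
groups in P3, characteristic $0$ & T & T & $*$\\
no zero divisors, characteristic $p$ & T & ? & ?\\
lamplighter group & F & F & F
\end{tabular}
\end{center}

\section{Definitions and von Neumann dimension}\label{sdef}

Amenability is used in the following form: for every non-empty finite $A\subset\Gamma$, the infimum of $|\Omega A|/|\Omega|$ over non-empty finite sets $\Omega$ is $1$. The group acts on functions by $(hf)(g)=f(h^{-1}g)$.

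Let $\mathcal M$ be the von Neumann algebra generated by left translations on $\ell^2(\Gamma)$, with its trace $\tau(x)=\langle x\delta_e,\delta_e\rangle$. The map $x\mapsto x\delta_e$ gives inclusions $\cc\Gamma\subset\mathcal M\subset\ell^2(\Gamma)$, under which
\[
x(g)=\tau(g^{-1}x)\qquad\text{and}\qquad\langle x,y\rangle=\tau(y^*x).
\]
Right multiplication by an element of $\mathcal M$ is a bounded operator on $\ell^2(\Gamma)$ which commutes with left translations.

If $Y\subset\ell^2(\Gamma)$ is a closed invariant subspace with orthogonal projection $P_Y$, its von Neumann dimension is $\dim_\Gamma Y=\langle P_Y\delta_e,\delta_e\rangle$. Let $U\subset\cc\Gamma$ have basis $u_1,\dots,u_r$, and let $p\in\mathcal M$ be the support projection of $T=\sum u_i^*u_i$. A vector $y$ is orthogonal to all the $gu_i$ exactly when $yu_i^*=0$ for all $i$, that is, when $yp=0$. So the projection onto the closed span of the translates of $U$ is $y\mapsto yp$, and
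\begin{equation}\label{erank}
\rk U=\tau(p)=\lim_{c\downarrow0}\tau\big(T(c+T)^{-1}\big),
\end{equation}
the limit being increasing.

The next lemma is the usual link between von Neumann dimension and dimension per unit volume (compare \cite{CG,Ele03b}).

\begin{lem}\label{lcount}
Let $Y\subset\ell^2(\Gamma)$ be closed and invariant. If $Z\subset Y$ is a subspace of functions supported in a finite set $F$, then $\dim Z\le|F|\dim_\Gamma Y$.
\end{lem}

\begin{proof}
Since $P_Z\le P_Y$ and $P_Y$ commutes with translations,
\[
\dim Z=\sum_{g\in F}\langle P_Z\delta_g,\delta_g\rangle
\le\sum_{g\in F}\langle P_Y\delta_g,\delta_g\rangle=|F|\dim_\Gamma Y.\qedhere
\]
\end{proof}

Thus $\dim U\le|F|\rk U$ for every $U$ supported in $F$, which proves P1. For P3, a theorem of Linnell \cite{Lin} states that, under the hypothesis of P3, the kernel of right multiplication by any $w\in\cc\Gamma$ on $\ell^2(\Gamma)$ has von Neumann dimension in $\frac1d\zz$. This dimension is $1-\rk(\cc w)$. Hence $\rk U\ge1/d$ whenever $U\neq0$.

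The last preliminary is the linear form of the argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lem}\label{lball}
Let $W\subset K\Gamma$ have dimension $N>0$, and let $n>0$. If $\partial W\le N/n$ and $\sum_g\dim(W\cap gW)\le sN$, then $|B(n/2)|\le2s$.
\end{lem}

\begin{proof}
Put $\delta(g)=\dim((W+gW)/W)=N-\dim(W\cap gW)$. From $W+ghW\subset W+g(W+hW)$ one gets $\delta(gh)\le\delta(g)+\delta(h)$. As $\delta\le N/n$ on $S$, every $g\in B(n/2)$ contributes at least $N/2$ to the sum.
\end{proof}

\section{Semistability}\label{ssemi}

When there are no zero divisors, the translates of a single non-zero element are independent. The aim of this section is to get a similar statement when a different subspace of $W$ is chosen for each translate. The tool is the largest maximizer of a supermodular function, as in the Harder--Narasimhan filtration; see \cite{Bar26} for another use of it in this subject.

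\begin{prop}\label{psemi}
Let $K\subset L$ be fields such that $K$ is the fixed field of $\mathrm{Aut}(L/K)$. Suppose $\Gamma$ is amenable and $K\Gamma$ has no zero divisors. Let $W\subset K\Gamma$ have dimension $N>0$ and let $W_L\subset L\Gamma$ be its $L$-span. If $(U_g)_{g\in\Gamma}$ are subspaces of $W_L$, all but finitely many of them zero, then
\[
\sum_g\dim U_g\le N\dim\Big(\sum_g gU_g\Big).
\]
\end{prop}

\begin{proof}
Fix $t>N$. For a family $\bU=(U_g)$ as in the statement, set
\[
\Delta(\bU)=\sum_g\dim U_g-t\dim\Big(\sum_g gU_g\Big).
\]
It suffices to show that $\Delta\le0$, and then to let $t$ decrease to $N$.

Sums, intersections and inclusions of families are taken termwise. Since $\sum g(U_g\cap U'_g)$ is contained in $(\sum gU_g)\cap(\sum gU'_g)$,
\begin{equation}\label{esuper}
\Delta(\bU+\bU')+\Delta(\bU\cap\bU')\ge\Delta(\bU)+\Delta(\bU').
\end{equation}
On the families supported in a finite set $F$, the function $\Delta$ takes finitely many values. By \eqref{esuper}, a sum of maximizers is a maximizer. So there is a largest one, $\bU^F$, and $\Delta(\bU^F)\ge\Delta(0)=0$.

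If $F\subset F'$, then $\bU^F\cap\bU^{F'}$ is supported in $F$. Hence \eqref{esuper} gives $\Delta(\bU^F+\bU^{F'})\ge\Delta(\bU^{F'})$, and therefore $\bU^F\subset\bU^{F'}$. The subspaces $U^F_e$ of $W_L$ thus increase with $F$. They reach a largest value $U^\infty$ as soon as $F$ contains some finite set $A\ni e$. Uniqueness of $\bU^F$ gives $U^F_g=U^{g^{-1}F}_e$. Consequently
\[
U^F_g\subset U^\infty\ \text{ for all $F$ and $g$, with equality if $gA\subset F$.}
\]

The group $\mathrm{Aut}(L/K)$, acting on coefficients, preserves $W_L$ and $\Delta$. By uniqueness again, it preserves $U^\infty$. So it fixes the reduced echelon basis of $U^\infty$ relative to a basis of $W$, which shows that $U^\infty$ is spanned by elements of $W$.

Suppose $U^\infty\ne0$ and pick $0\ne w\in U^\infty\cap W$. The translates of $w$ are independent over $K$, hence over $L$. Choose $\Omega$ with $N|\Omega A|<t|\Omega|$ and let $F=\Omega A$. Then $w\in U^F_g$ for all $g\in\Omega$, so
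\[
0\le\Delta(\bU^F)\le N|\Omega A|-t|\Omega|<0,
\]
which is absurd. So $U^\infty=0$, every $\bU^F$ is zero, and $\Delta\le0$.
\end{proof}

The first consequence is the analogue of the identity $\sum_g|F\cap gF|=|F|^2$.

\begin{cor}\label{coverlap}
If $\Gamma$ is amenable and $K\Gamma$ has no zero divisors, then every finite dimensional $W\subset K\Gamma$ satisfies $\sum_g\dim(W\cap gW)\le(\dim W)^2$.
\end{cor}

\begin{proof}
Take $L=K$ and $U_g=W\cap g^{-1}W$. Only finitely many of these are non-zero, as $W$ is supported in a finite set, and $gU_g=W\cap gW\subset W$.
\end{proof}

\begin{cor}\label{cp2}
Property \emph{P2} holds.
\end{cor}

\begin{proof}
Any subfield $K\subset\cc$ is the fixed field of $\mathrm{Aut}(\cc/K)$. Let $N=\dim W$, let $U\subset W$ be a complex subspace, and let $A$ be a finite set supporting $W$. Apply proposition \ref{psemi} with $U_g=U$ for $g\in\Omega$ and $U_g=0$ otherwise, and then lemma \ref{lcount}:
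\[
|\Omega|\dim U\le N\dim\Big(\sum_{g\in\Omega}gU\Big)\le N|\Omega A|\rk U.
\]
By amenability $\dim U\le N\rk U$.
\end{proof}

\section{Normalization}\label{snorm}

Multiplying $W$ on the right by an invertible element of $\mathcal M$ changes neither its dimension nor its boundary, but it changes the angles between its translates. This freedom is now used to make the translates overlap no more than those of a set with $\sigma(W)$ elements. The method is the minimization of a determinant, as in the isotropic positions of Barthe \cite{Bart} and Forster \cite{For} and in Gurvits' operator scaling \cite{Gur}.

\begin{prop}\label{pnorm}
Let $W\subset\cc\Gamma$ have dimension $N>0$ and let $s>\sigma(W)$. There is an invertible $b\in\mathcal M$ such that the orthogonal projection $P$ onto $V=Wb$ satisfies
\begin{equation}\label{ebessel}
\sum_{g\in\Gamma}\|Pg^{-1}y\|^2\le s\|y\|^2\qquad\text{for all }y\in\ell^2(\Gamma).
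\end{equation}
\end{prop}

\begin{proof}
Let $w_1,\dots,w_N$ be a basis of $W$. For an $N\times N$ complex matrix $A$, put $T(A)=\sum_{i,j}A_{ij}w_i^*w_j\in\mathcal M$. This is a positive linear map. For $A$ positive definite, let
\[
G(A)=\tau\big(\log(1+T(A))\big)-\frac1s\log\det A.
\]

The first step is to show that $G$ attains its minimum. Choose $\theta$ with $1/s<\theta<1/\sigma(W)$. If $\Pi$ is an orthogonal projection of $\cc^N$ of rank $r\ge1$, then $T(\Pi)=\sum_{j=1}^r u_j^*u_j$ for some independent $u_1,\dots,u_r\in W$. By \eqref{erank} and the definition of the slope,
\begin{equation}\label{eunif}
\tau\big(T(\Pi)(c+T(\Pi))^{-1}\big)>\theta\operatorname{rank}\Pi
\end{equation}
for all small $c>0$. For fixed $c$ this is an open condition on $\Pi$, and it weakens as $c$ decreases. The non-zero projections form a compact set, so a single $c$ works for all of them.

Let $a_1,\dots,a_N$ be the eigenvalues of $A$. For $t\ge1$, let $\Pi_t$ be the spectral projection of $A$ for $[t/c,\infty[$. Then $T(A)\ge(t/c)T(\Pi_t)$. As $x\mapsto x/(t+x)$ is operator monotone, \eqref{eunif} gives
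\[
\tau\big(T(A)(t+T(A))^{-1}\big)\ge\theta\,|\{j:ca_j\ge t\}|.
\]
Now integrate, using $\log(1+x)=\int_1^\infty\frac{x}{t+x}\frac{dt}{t}$:
\[
G(A)\ge\sum_{j=1}^N\Big(\theta\log^+(ca_j)-\frac1s\log a_j\Big).
\]
Each term is bounded below, and tends to $+\infty$ when $a_j$ tends to $0$ or to $\infty$. So $G$ has a minimum, at some $A_0$.

Replacing the column $(w_i)$ by $A_0^{1/2}(w_i)$ turns $G(A)$ into $G(A_0^{1/2}AA_0^{1/2})$ plus a constant. It may therefore be assumed that $A_0$ is the identity. Put $T=\sum w_i^*w_i$. The derivative of $G$ at the identity in a Hermitian direction $H$ is $\tau((1+T)^{-1}T(H))-\frac1s\tr H$. It vanishes for all $H$, so
\[
\tau\big((1+T)^{-1}w_i^*w_j\big)=\delta_{ij}/s .
\]
Let $b=\sqrt s\,(1+T)^{-1/2}$ and $v_i=w_ib$. The last equation says that the $v_i$ form an orthonormal basis of $V$. Moreover $\sum v_i^*v_i=sT(1+T)^{-1}\le s$. For $y\in\mathcal M$ one has $\langle y,gv_i\rangle=(yv_i^*)(g)$, whence
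\[
\sum_g\|Pg^{-1}y\|^2=\sum_i\|yv_i^*\|^2
=\tau\Big(y\Big(\sum_i v_i^*v_i\Big)y^*\Big)\le s\|y\|^2 .
\]
This extends to all $y\in\ell^2(\Gamma)$ by density.
\end{proof}

With $V$ and $P$ as above, let $X_g$ be the restriction of $PgPg^{-1}$ to $V$, and put
\[
\varphi(g)=\frac1N\tr X_g=\frac1N\sum_{i=1}^N\|Pg^{-1}v_i\|^2 .
\]
Each $X_g$ is a positive contraction of $V$, and \eqref{ebessel} gives
\begin{equation}\label{ephi}
X_e=\mathrm{Id},\qquad 0\le\varphi\le1,\qquad\sum_g\varphi(g)\le s.
\end{equation}

\begin{cor}\label{cp4}
Property \emph{P4} holds.
\end{cor}

\begin{proof}
The operator $X_g$ is the identity on $V\cap gV=(W\cap gW)b$. So $\dim(W\cap gW)\le N\varphi(g)$. Sum over $g$ and let $s$ decrease to $\sigma(W)$.
\end{proof}

\section{Tensor powers and rounding}\label{stens}

The notations $W$, $N$, $s$, $V$, $P$, $X_g$ and $\varphi$ of section \ref{snorm} are kept; note that $s>1$. Although $\varphi$ has mass at most $s$, this mass could be spread thinly over a very large set. Small values will be suppressed by taking pointwise tensor powers, a device also used in rank bounds for matrices close to the identity \cite{Alon}. The subspace so obtained is still almost invariant, and a determinant will show that it is concentrated where $\varphi$ is large.

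Let $\mathcal H$ be a Hilbert space and $E\subset\ell^2(\Gamma;\mathcal H)$ a finite dimensional subspace with orthonormal basis $(f_i)$. Its \emph{density} is
\[
\rho_E(g)=\sum_i\|f_i(g)\|^2 .
\]
This does not depend on the basis. It satisfies $\sum_g\rho_E(g)=\dim E$ and $\rho_{hE}=h\rho_E$, and $\rho_{E'}\le\rho_E$ if $E'\subset E$. This is the classical route from subspaces to sets in characteristic $0$ (compare \cite{Ele03a,Gro08}).

Fix an integer $m\ge2$. Let $\Gamma$ act diagonally on the algebraic tensor power $\ell^2(\Gamma)^{\otimes m}$, and define
\[
\Phi:\ell^2(\Gamma)^{\otimes m}\to\ell^2(\Gamma;V^{\otimes m}),
\qquad\Phi(z)(g)=P^{\otimes m}g^{-1}z .
\]
The values of $\Phi$ are square-summable by \eqref{ebessel}, and $\Phi$ is equivariant. It is injective on $V^{\otimes m}$, since $\Phi(z)(e)=z$ there. Put
\[
E=\Phi(V^{\otimes m}),\qquad D=\dim E=N^m,\qquad\nu=\rho_E/D .
\]
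Thus $\nu$ is a probability measure on $\Gamma$.

\begin{lem}\label{linv}
$\displaystyle\sum_{a\in S}\sum_{g\in\Gamma}(a\nu-\nu)_+(g)\le m\,\frac{\partial W}{N}$.
\end{lem}

\begin{proof}
Let $\delta_a=\dim((W+aW)/W)$, so that $\dim(V\cap aV)=N-\delta_a$. The space $E\cap aE$ contains $\Phi((V\cap aV)^{\otimes m})$, whose dimension is $(N-\delta_a)^m\ge D(1-m\delta_a/N)$. On the other hand,
\[
(\rho_{aE}-\rho_E)_+\le\rho_{aE}-\rho_{E\cap aE}.
\]
The right-hand side has total mass $D-\dim(E\cap aE)\le Dm\delta_a/N$.
\end{proof}

\begin{lem}\label{lconc}
The measure $\nu$ is supported in $\{\varphi>0\}$, and
\[
\sum_g\nu(g)\log\frac1{\varphi(g)}\le\frac{\log s}{m-1}.
\]
\end{lem}

\begin{proof}
Let $Y_g=X_g^{\otimes m}$. Then $\tr Y_g=D\varphi(g)^m$, and $\langle\Phi(z)(g),\Phi(z')(g)\rangle=\langle Y_gz,z'\rangle$ for $z,z'\in V^{\otimes m}$. Put
\[
Q=\sum_gY_g\qquad\text{and}\qquad Z_g=Q^{-1/2}Y_gQ^{-1/2}.
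\]
Note that $Q\ge Y_e=\mathrm{Id}$ and $\sum_gZ_g=\mathrm{Id}$. The map $\Phi\circ Q^{-1/2}$ is an isometry from $V^{\otimes m}$ onto $E$, so $\rho_E(g)=\tr Z_g$. In particular $\rho_E$ vanishes where $\varphi$ does. The sums below are over $\{\varphi>0\}$.

Consider the positive definite operator
\[
R=\sum_g\varphi(g)^{1-m}Y_g .
\]
By \eqref{ephi}, its trace is $D\sum_g\varphi(g)\le Ds$. So $\det R\le s^D$, by the inequality of arithmetic and geometric means. As $\det Q\ge1$, the operator $R'=Q^{-1/2}RQ^{-1/2}=\sum_g\varphi(g)^{1-m}Z_g$ also satisfies $\det R'\le s^D$.

Let $(\xi_i)$ be an orthonormal basis of eigenvectors of $R'$. For each $i$, the numbers $\langle Z_g\xi_i,\xi_i\rangle$ form a probability measure on $\Gamma$. Jensen's inequality gives
\[
\log\langle R'\xi_i,\xi_i\rangle\ge(m-1)\sum_g\langle Z_g\xi_i,\xi_i\rangle\log\frac1{\varphi(g)} .
\]
All terms on the right are non-negative. Summing over $i$ yields
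\[
D\log s\ge\log\det R'\ge(m-1)\sum_g\rho_E(g)\log\frac1{\varphi(g)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \emph{P5}]
Take $m=2k+1$ and $v=s^{1+1/k}$, and let $A=\{g:\varphi(g)\ge s^{-1/k}\}$. By \eqref{ephi}, $|A|\le v$. Since $\log(1/\varphi)\ge0$, lemma \ref{lconc} and Markov's inequality give $\nu(A)\ge\frac12$. Hence the function
\[
f=\Big(\nu-\frac1{4v}\Big)_+
\]
has total mass at least $\frac14$, and its support has fewer than $4v$ elements. For $t>0$ let $F_t=\{f>t\}$. Then $\int_0^\infty|F_t|\,dt\ge\frac14$. As $(af-f)_+\le(a\nu-\nu)_+$, lemma \ref{linv} gives
\[
\int_0^\infty\partial F_t\,dt=\sum_{a\in S}\sum_g(af-f)_+(g)\le m\,\frac{\partial W}{N}.
\]
So some non-empty $F=F_t$ satisfies
\[
\frac{\partial F}{|F|}\le4m\,\frac{\partial W}{N}\le12k\,\frac{\partial W}{N}
\qquad\text{and}\qquad|F|<4s^{1+1/k}.
\]
Since $|F|$ is an integer, taking $s$ close enough to $\sigma(W)$ gives $|F|\le4\sigma(W)^{1+1/k}$.
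\end{proof}

This completes the proof of theorem \ref{tprop}.

\section{Invariance and transcendence degrees}\label{sinv}

If $\Gamma$ is amenable and $K\Gamma$ has no zero divisors, then $K\Gamma$ is an Ore domain \cite{Tam}. Write $K(\Gamma)$ for its division ring of fractions. The results above show that this ring retains the isoperimetry of the group. The first step is a monotonicity statement in the spirit of \cite{Zha98,DAd}. It is proved here because those papers do not phrase it with F{\o}lner functions.

\begin{lem}\label{lmono}
Let $\Gamma$ and $\Lambda$ be infinite finitely generated amenable groups, with $K\Gamma$ having no zero divisors. If $K\Lambda$ embeds in $K(\Gamma)$ as a $K$-algebra, then $\Fol_{K\Lambda}(n)\le\Fol_{K\Gamma}(Cn)$ for some $C$.
\end{lem}

\begin{proof}
For a finite dimensional $W\subset K(\Gamma)$ and $x\in K(\Gamma)$, put $\delta_W(x)=\dim((W+xW)/W)$. Both $\delta_W(x+y)$ and $\delta_W(xy)$ are at most $\delta_W(x)+\delta_W(y)$. Also $\delta_W(x^{-1})=\delta_W(x)$, and $\delta_W$ vanishes on $K$. So each $x$ has a constant $C_x$ such that $\delta_W(x)\le C_x\partial W$ for all $W$. Hence, for some $C$, a subspace $W$ realizing $\Fol_{K\Gamma}(Cn)$ has boundary at most $(\dim W)/n$ with respect to the generators of $\Lambda$.

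It remains to move $W$ into $K\Lambda$. The embedding extends to $K(\Lambda)$, and $W$ lies in a left $K(\Lambda)$-subspace isomorphic to $K(\Lambda)^r$. Right multiplication of the coordinates by a common denominator sends $W$ injectively into $(K\Lambda)^r$. Follow this by $(x_i)\mapsto\sum x_ih_i$, where the $h_i\in\Lambda$ are chosen to make the supports of the $r$ coordinates disjoint. These maps commute with left translation by $\Lambda$, and their composition is injective on $W$. So the image has the same dimension as $W$ and no larger boundary.
\end{proof}

Together with theorem \ref{tmain}, applied to $\Lambda$, this gives a statement about the usual F{\o}lner functions.

\begin{cor}\label{cinv}
In the situation of lemma \ref{lmono}, suppose $K$ has characteristic $0$. Then there is a constant $C$ such that $\Fol_\Lambda(n)\le4\,\Fol_\Gamma(Ckn)^{1+1/k}$ for all $n$ and $k$. In particular, the class of $\log\Fol_\Gamma$ depends only on the $K$-algebra $K(\Gamma)$.
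\end{cor}

The lower transcendence degree $\Ld A$ of a domain $A$ over $K$ is the supremum of the $d>0$ (or $0$ if there are none) with the following property: there are a finite dimensional subspace $V\ni1$ and a constant $c>0$ such that
\begin{equation}\label{evdi}
\dim VW\ge\dim W+c\,(\dim W)^{(d-1)/d}
\end{equation}
for every non-zero finite dimensional $W\subset A$. Let $\Tdeg$ be the Gelfand--Kirillov transcendence degree and $\GK$ the Gelfand--Kirillov dimension. Zhang \cite{Zha96,Zha98} showed that $\Ld A\le\Tdeg A\le\GK A$, and that passing from an Ore domain to its ring of fractions preserves $\Ld$ and does not increase $\Tdeg$. The number $\GK K\Gamma$ is the growth degree $\limsup_r\log|B(r)|/\log r$.

\begin{cor}\label{cld}
Let $K$ be any field and suppose $K\Gamma$ has no zero divisors. Then
\[
\Ld K\Gamma=\Tdeg K\Gamma=\GK K\Gamma .
\]
This number is an integer if $\Gamma$ is virtually nilpotent, and is infinite otherwise. If $\Gamma$ is amenable, it is also equal to $\Ld K(\Gamma)$ and to $\Tdeg K(\Gamma)$.
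\end{cor}

\begin{proof}
By Zhang's inequalities, only $\Ld K\Gamma\ge\GK K\Gamma$ is needed. If $\Gamma$ is not amenable, \cite{Bar08} provides $V$ and $c>0$ with $\dim VW\ge(1+c)\dim W$ for all $W$. So $\Ld K\Gamma=\infty$.

Let $\Gamma$ be amenable, and suppose that $|B(r)|\ge c\,r^d$ for all $r>0$. Let $W$ have dimension $N>0$. As $\Gamma$ is infinite, $\partial W>0$. Corollary \ref{coverlap} and lemma \ref{lball}, with $n=N/\partial W$, give $c\,\big(N/(2\partial W)\big)^d\le2N$. Thus $\partial W\ge c'N^{(d-1)/d}$. If $V$ is the span of $S\cup\{e\}$, then $\dim VW-N\ge\partial W/|S|$, so \eqref{evdi} holds.

If $\Gamma$ is virtually nilpotent, $d$ can be taken to be the growth degree, which is an integer \cite{Bass}. Otherwise every $d$ will do, because a polynomial bound on $|B(r)|$ for infinitely many integers $r$ already implies virtual nilpotence \cite{Gro81,DW}.
\end{proof}

\section{Further remarks and questions}\label{sfin}

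The slope accounts for the whole discrepancy in the example of \cite{Bar08}.

\begin{ex}
Let $\Gamma=(\zz/2\zz)\wr\zz$, generated by the shift $t$, its inverse and the lamp $a$ at the origin. Let $H$ be the subgroup generated by the $t^jat^{-j}$ for $1\le j\le n$, and let $w=\sum_{h\in H}h$. The span $W$ of $t^{-1}w,\dots,t^{-n}w$ has dimension $n$ and $\partial W=2$. However $\rk W=2^{-n}$, so $\sigma(W)\ge n2^n$. Equality holds by P1, since $W$ is supported in the usual F{\o}lner set $\bigcup_jt^{-j}H$, which has $n2^n$ elements.
\end{ex}

The exponent in theorem \ref{tmain} only matters at scales where $\log\Fol_\Gamma$ is nearly constant. Indeed, if $\Fol_\Gamma(Cn)\ge\Fol_\Gamma(n)^{1+1/k}$ for a given $n$, then the theorem yields $\Fol_\Gamma(n)\le4\,\Fol_{K\Gamma}(12kCn)$. The remaining scales are not covered by the present argument.

\begin{ques}
Does $\Fol_{K\Gamma}\simeq\Fol_\Gamma$ hold in theorem \ref{tmain} without any condition on $\Fol_\Gamma$? More generally, does \emph{P5} hold with exponent $1$, for some absolute constants in place of $4$ and $12k$?
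\end{ques}

Section \ref{ssemi} works over any field, but sections \ref{snorm} and \ref{stens} rely on positivity.

\begin{ques}
Let $K$ have positive characteristic, let $\Gamma$ be amenable and suppose $K\Gamma$ has no zero divisors. Is $\log\Fol_{K\Gamma}\simeq\log\Fol_\Gamma$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009).

\bibitem{Bart} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998).

\bibitem{Bar08} L.~Bartholdi, \emph{On amenability of group algebras, I}, Israel J. Math. \textbf{168} (2008); arXiv:math/0608302.

\bibitem{Bar26} L.~Bartholdi, \emph{Amenability of Lie, group and Hopf algebras}, arXiv:2609.10373 (2026).

\bibitem{Bass} H.~Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. \textbf{25} (1972).

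\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology \textbf{25} (1986).

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993).

\bibitem{DAd} M.~D'Adderio, \emph{On isoperimetric profiles of algebras}, J. Algebra \textbf{322} (2009); arXiv:0808.2219.

\bibitem{DW} L.~van den Dries and A.~J.~Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984).

\bibitem{Ele03a} G.~Elek, \emph{The amenability of affine algebras}, J. Algebra \textbf{264} (2003).

\bibitem{Ele03b} G.~Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem{For} J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002).

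\bibitem{Gro81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981).

\bibitem{Gro08} M.~Gromov, \emph{Entropy and isoperimetry for linear and non-linear group actions}, Groups Geom. Dyn. \textbf{2} (2008), 499--593.

\bibitem{Gur} L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004).

\bibitem{KLM} P.~H.~Kropholler, P.~A.~Linnell and J.~A.~Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. \textbf{104} (1988).

\bibitem{Lin} P.~A.~Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993).

\bibitem{Tam} D.~Tamari, \emph{A refined classification of semi-groups leading to generalised polynomial rings with a generalised degree concept}, Proc. ICM Amsterdam (1954).

\bibitem{Zha96} J.~J.~Zhang, \emph{On Gelfand--Kirillov transcendence degree}, Trans. Amer. Math. Soc. \textbf{348} (1996).

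\bibitem{Zha98} J.~J.~Zhang, \emph{On lower transcendence degree}, Adv. Math. \textbf{139} (1998).

\end{thebibliography}

\end{document}
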